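\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}\,}
\def\ep{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Thermal Radiation from Pure String States:\\[2mm]
Summing over Directions and over Soft Modes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The massless emission of a highly excited superstring is known to be thermal after an average over initial states. We show, at tree level, that the average can be dropped. In every orthonormal basis at level $N$, almost every state has the thermal angle-integrated rate in any given line $n$ with $N^{1/4}\ll n\lesssim N^{1/2}$. The relative variance is $O(\sqrt N/n^2)$. We compute its asymptotic form for $1\ll n\ll\sqrt N$, which shows that the bound and the threshold $N^{1/4}$ are sharp. We then carry out, with on-shell intermediate strings, the test that Russo proposed for his conjecture that soft radiation thermalizes a pure state. The spectrum is thermal for almost all initial states, but the sum over soft quanta does not produce an average over microstates.
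\end{abstract}

\section{Introduction}

A long fundamental string radiates, on average, like a hot body. If the rate of massless emission is averaged over all states of mass $M$, one finds in ten dimensions
\begin{equation}
d\bar\Gamma\cong{\rm const.}\ g_s^{\nu}M^{\nu-1}\,
\frac{\omega^{7+\nu}\,d\omega}{(e^{\omega/\nu T_{\rm Hag}}-1)^\nu}\ .
\label{AR}
\end{equation}
Here $\nu=1$ for photons from an open string, $\nu=2$ for gravitons from a closed string, and $T_{\rm Hag}$ is the Hagedorn temperature. This was found by Amati and Russo \cite{AR} and extended in \cite{manes1,CIR,iengo,KM}. As a model of Hawking radiation it has one weakness: the average is put in by hand, whereas the information problem concerns a pure initial state.

Russo \cite{russo} proposed a dynamical origin for the average. He expected a generic string state to have a spectrum far from thermal. He conjectured that the sum over unobserved soft quanta, emitted while a black hole forms, acts as an average over microstates and makes the subsequent emission thermal. (A similar role for soft quanta in statistical mechanics was suggested in \cite{HKS}.) As a test, he proposed to let a massive superstring state $\Psi$ absorb a graviton $\xi$ and emit some massless quanta. One then asks whether the spectrum is thermal, and whether the sums involved can be replaced by an average over microstates.

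Much has since been learned about individual string states. Their emission amplitudes were computed in \cite{FR}. Numerical evidence for grey-body spectra and for aspects of eigenstate thermalization was given in \cite{firrotta,DMS}. In \cite{FKN} the absorption cross section was found to be independent of the state, but the thermal emission rate obtained from it is again an average. A recent on-shell derivation of black hole radiation \cite{akpinar} assumes a form of eigenstate thermalization.

There is also the general fact that a uniformly random superposition of many states reproduces average values \cite{lloyd,PSW,bala}. This holds even for observables with a broad spectrum. It therefore says nothing about Fock states, or about the eigenstates of the one-loop mass matrix. For example, the emission rate in one fixed direction is thermal in a random superposition, yet it has fluctuations of order one in the Fock basis.

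Here we prove a statement about the emission rate as an \emph{operator}. After integration over angles, the rate in a single spectral line is close to a multiple of the identity in mean square, and we determine how close. This is weak eigenstate thermalization, in the sense of \cite{BKL}, valid in every basis. To our knowledge it has not been established before. We state it in section 2, prove it in section 3, and use it in section 4 to answer Russo's two questions.

\section{String theory}

We use the light-cone Green--Schwarz formalism \cite{GSW}. The chiral Fock space ${\cal F}_N$ at level $N$ has dimension $\Omega_N$, where
\begin{equation}
Z(w)=\sum_N\Omega_Nw^N=16\prod_{m\ge1}\Big(\frac{1+w^m}{1-w^m}\Big)^8,\qquad
\Omega_N\sim{\rm const.}\,N^{-11/4}e^{\pi\sqrt{8N}} .
\end{equation}
The states at rest form the space ${\cal F}_N^{\otimes\nu}$, on which rotations $R$ act unitarily by $U(R)$. (The relative chirality of the two type II factors will play no role. For the open string, the photon couples to one end.)

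In units $2\alpha'=\nu^2$ one has $M^2=2N$. The transition $N\to N-n$, which we call line $n$, emits energy $\omega=n/\sqrt{2N}$. We set
\begin{equation}
b=\pi\sqrt{2/N}\ ,\qquad x=bn=2\pi\omega=\frac{\omega}{\nu T_{\rm Hag}}\ .
\end{equation}
Throughout, $N$ is large and $x\le x_1$ for an arbitrary fixed $x_1$. Constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $x_1$.

We take two standard facts about tree amplitudes with one massless and two massive legs from \cite{GSW}. First, they are products of $\nu$ chiral factors, each Lorentz covariant and analytic in momenta and polarizations. Second, in a light-cone frame with $k^+=\ep^+=0$ and $\ep\cdot p_\perp=0$, the chiral factor is a Fourier mode of
\begin{equation}
V(\ep,k;u)=\big(\ep\cdot\dot X+{\rm const.}\,\ep_ik_j\,S\gamma^{ij}S\big)e^{ik\cdot X},
\label{vertex}
\end{equation}
where $X=i\sum_{m\ne0}\alpha_me^{-imu}/m$ and $S=\sum_mS_me^{-imu}$. The transverse momenta may be complex.

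If the light-cone axis is along $k$, the emission operator is simply $A=\ep\cdot\alpha_n$ \cite{AR,iengo}. We take $\ep=(e_1+ie_2)/\sqrt2$, so that $\ep\otimes\ep$ is a graviton polarization. By Schur's lemma, the sum over photon or graviton polarizations is proportional to the $SO(8)$ average of $\ep^{\otimes\nu}$. The rate of a state $\rho$ in line $n$, summed over directions, polarizations and final states, is therefore
\begin{gather}
\Gamma_n(\rho)={\rm const.}\,g_s^\nu\,\frac{\omega^7}{M^2}\,\Tr(\rho\,Q_n)\ ,\\
Q_n=\int dR\ I(R)^{\otimes\nu},\qquad I(R)=U(R)A^\dagger A\,U(R)^{-1},
\end{gather}
with $dR$ the normalized Haar measure of $SO(9)$.

Let $\tau$ be the normalized trace at a given level. The operator $A^\dagger A$ is $n$ times an occupation number, and this number is at least $J$ on a fraction $\Omega_{N-Jn}/\Omega_N$ of the states. The asymptotic formula for $\Omega_N$ gives
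\begin{equation}
\frac{\Omega_{N-j}}{\Omega_N}\lesssim e^{-bj/2}\quad(0\le j\le N),\qquad
\frac{\Omega_{N-j}}{\Omega_N}=e^{-bj}+o(1)\quad(j\lesssim1/b).
\label{occ}
\end{equation}
Put $m_N=\tau(A^\dagger A)\cong n/(e^x-1)$, which is of order $1/b$. The average rate $\bar\Gamma_n$ is proportional to $\tau(Q_n)=m_N^\nu$, and this is (\ref{AR}). We study the relative variance
\begin{equation}
\Delta_n=\frac{\tau(Q_n^2)}{\tau(Q_n)^2}-1\ .
\end{equation}
Let $\theta$ be the angle between $\vec k$ and $R\vec k$, and define
\begin{gather}
L(a)=\int_0^1dt\ e^{-at(1-t)},\\
{\cal V}_\nu(z)=\int dR\,\Big[\big(1+|\bar\ep\cdot R\ep|^2\,L(z(1-\cos\theta))\big)^\nu-1\Big].
\end{gather}

\medskip
\noindent{\bf Theorem 1.} {\it For $1\le n\le x_1/b$,
\begin{equation}
\Delta_n\lesssim\frac1{bn^2}\ .
\label{upper}
\end{equation}
Moreover, there is an $x_0>0$ such that for $x\le x_0$
\begin{equation}
\Delta_n={\cal V}_\nu(bn^2)\,\big(1+O(x)\big)+O(1/n)\ .
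\label{asym}
\end{equation}
One has ${\cal V}_1(0)=\frac19$, ${\cal V}_2(0)=\frac29+\frac1{44}$, and ${\cal V}_\nu(z)\sim 25\nu/(96z)$ as $z\to\infty$.}
\medskip

The theorem has three consequences.

\smallskip
\noindent$\bullet$ Let $\{\Psi_a\}$ be \emph{any} orthonormal basis at level $N$. Dropping the off-diagonal elements in $\tau(Q_n^2)$ gives
\begin{equation}
\frac1{\Omega_N^\nu}\sum_a\Big(\frac{\Gamma_n(\Psi_a)}{\bar\Gamma_n}-1\Big)^2\le\Delta_n\ ,
\end{equation}
with equality in the eigenbasis of $Q_n$. For $\omega$ of order $T_{\rm Hag}$, the rate of a basis state is thus thermal up to a typical relative error $O(N^{-1/4})$.

\smallskip
\noindent$\bullet$ The spectrum as a whole is thermal: the basis average of
$\sum_n|\Gamma_n(\Psi_a)-\bar\Gamma_n|\big/\sum_n\bar\Gamma_n$
tends to zero. Indeed, the lines with $x\le x_1$ contribute $O(N^{-1/4})$, by (\ref{upper}) and the weight $\omega^7$. The others contribute at most twice their share of the average rate, and by (\ref{occ}) this share tends to zero as $x_1\to\infty$, uniformly in $N$.

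\smallskip
\noindent$\bullet$ The bound is sharp. For $n$ above a large constant and $x$ below a small one, (\ref{asym}) shows that $\Delta_n$ is of the exact order $\min(1,\sqrt N/n^2)$. Lines with $1\ll n\lesssim N^{1/4}$ keep fluctuations of order one. At fixed small $x$ the variance is of order $N^{-1/2}$, so it is not exponentially small in the entropy.

\section{Summing over directions}

The variance is determined by the correlation between two directions:
\begin{equation}
\Delta_n=\int dR\ {\cal C}(R)^\nu-1\ ,\qquad {\cal C}(R)=\frac{\tau\big(I(1)I(R)\big)}{m_N^2}\ .
\label{DC}
\end{equation}
We will show that there is a $c_0>0$, depending on $x_1$, such that whenever $x(1-\cos\theta)\le c_0$,
\begin{equation}
{\cal C}(R)=1+e^x\,|\bar\ep\cdot R\ep|^2\,L\big(bn^2(1-\cos\theta)\big)+O(1/n)\ .
\label{corr}
\end{equation}
This has the form of a speckle correlation, familiar for thermal light \cite{PB}. The function $L$ is the form factor of a closed random walk, in agreement with the known picture of a long string \cite{manes2}.

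\subsection{The trace of four vertex operators}

Let $p$ be the string momentum, $k'=Rk$ and $\ep'=R\ep$. We need the trace of $A^\dagger AA'^\dagger A'$, where $A'=U(R)AU(R)^{-1}$. It is Lorentz invariant and analytic, so we may compute it in a complex light-cone frame.

For generic $R$, the vectors $k,k',\ep,\bar\ep,\ep',\bar\ep'$ span a six-dimensional space that does not contain $p$. Its orthogonal complement is a complexified Euclidean four-space, so it contains a null vector $k_0$ with $k_0\cdot p\neq0$. Take $k_0$ as the light-cone axis and $\{k_0,p\}^\perp$ as the transverse space. Then (\ref{vertex}) applies to all four vertices, and transverse scalar products of momenta and polarizations equal the covariant ones. Non-generic $R$ follow by continuity.

The scalar products involving momenta are
\begin{equation}
s\equiv-k\cdot k'=\frac{x^2(1-\cos\theta)}{4\pi^2}\ ,\qquad
|\ep\cdot k'|,\ |\ep'\cdot k|\le\sqrt{2s}\ ,
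\label{kin}
\end{equation}
together with $k^2=k'^2=\ep\cdot k=\ep'\cdot k'=0$. By taking $c_0$ small we make $s$ and $s/x$ as small as we wish. We will also use $b\lesssim1/n$, $\ s\lesssim b^2n^2$ and $s/n\lesssim b$.

Assign to the vertices $j=1,\dots,4$ the charges $q_j=(-,+,-,+)$, polarizations $\ep_j=(\bar\ep,\ep,\bar\ep',\ep')$ and momenta $k_j=(k,k,k',k')$. The trace at level $N$ is the coefficient of $w^N$ in $Z(w){\cal T}(\beta)$, where $w=e^{-\beta}$, ${\rm Re}\,\beta=b$ and
\begin{equation}
{\cal T}(\beta)=\int\prod_j\frac{du_j}{2\pi}\ e^{in\sum q_ju_j}\,
\Big\langle\prod_{j=1}^4V(\ep_j,-q_jk_j;u_j)\Big\rangle_\beta\ .
\label{T}
\end{equation}
The bracket is the normalized Fock space trace with weight $w^{\hat N}$. The contour is $u_j=\sigma_j+ijb/4$ with $\sigma_j\in{\mathbb R}/2\pi{\mathbb Z}$; we call it the straight contour. The propagators of $X$, $\dot X$ and $S$ are
\begin{equation}
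G(u)=\sum_{r\ne0}\frac{e^{iru}}{r(1-w^r)}\ ,\qquad P=-G''\ ,\qquad
{\cal S}(u)=\sum_{r}\frac{e^{iru}}{1+w^r}\ .
\label{series}
\end{equation}
A subscript $jl$ with $j<l$ denotes the argument $u_l-u_j$.

By Wick's theorem, the bracket in (\ref{T}) is $e^\Phi$ times a finite sum of products, with
\begin{equation}
\Phi=s\,(G_{13}+G_{24}-G_{14}-G_{23})\ .
\end{equation}
In each product, every vertex belongs to exactly one factor of the following kinds.

\smallskip
\noindent$\bullet$ A contraction $\ep_j\cdot\ep_l\,P_{jl}$.

\noindent$\bullet$ A contraction $T_j$ of $\dot X$ with the exponentials of the other pair. Up to a phase, $T_j=\ep_j\cdot k'\,(G'_{j4}-G'_{j3})$ for $j=1,2$, and similarly for $j=3,4$.

\noindent$\bullet$ A fermion loop through $r\ge2$ vertices, containing $r$ propagators ${\cal S}$. Its gamma matrix trace is a polynomial in scalar products; the term with an eight-index epsilon tensor vanishes because $k_1=k_2$. By (\ref{kin}) the trace is $O(s^{r/2})$. It is zero for the two-vertex loops $(12)$ and $(34)$.

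\subsection{Propagators at high temperature}

In sections 3.2--3.4 we take $|{\rm Im}\,\beta|\le\delta b$. The numbers $\delta$ and $\kappa$ below are small absolute constants. With $v=u-i\beta/2$, Poisson resummation of (\ref{series}) gives $P=P_0-1/\beta$ and
\begin{equation}
P_0=\frac{\pi^2}{\beta^2}\sum_{m\in\mathbb Z}{\rm sech}^2\frac{\pi(v+2\pi m)}\beta\ ,\qquad
{\cal S}=\frac\pi\beta\sum_{m\in\mathbb Z}{\rm sech}\frac{\pi(v+2\pi m)}\beta\ .
\label{poisson}
\end{equation}
We use these formulas in the domain
\[
{\cal D}=\{u=\sigma+i(t+\lambda):\ |\sigma|\le\pi,\ \ b/4\le t\le3b/4,\ \ |\lambda|\le4\kappa|\sigma|\},
\]
extended periodically. There $|{\rm Im}(v/\beta)|\le1/3$ if $|\sigma|\le b$, and $|{\rm Re}(v/\beta)|\ge|\sigma|/2b$ otherwise. So ${\cal D}$ avoids the poles, and
\begin{equation}
b^2|P_0|+b|{\cal S}|\lesssim e^{-c|\sigma|/b}.
\label{decay}
\end{equation}

The terms with $m\ne0$ in (\ref{poisson}) are exponentially small for $|\sigma|\le\pi$. Since $G$ is even in $v$, integrating twice from $v=0$ gives $G={\rm const.}+v^2/2\beta-\log\cosh(\pi v/\beta)$, up to exponentially small terms. Hence
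\begin{equation}
|G'|\lesssim\frac1b\ ,\qquad
G={\rm const.}-\frac\pi\beta\,g(\sigma)+O\Big(1+\frac{|\lambda|}b\Big),
\label{Gasym}
\end{equation}
where $g(\sigma)=|\sigma|-\sigma^2/2\pi$, extended periodically.

Let $d_{jl}$ be the distance on the circle between $\sigma_j$ and $\sigma_l$, and let $g_{jl}=g(\sigma_l-\sigma_j)\ge d_{jl}/2$. On the straight contour we obtain
\begin{equation}
\Phi=\frac{\pi s}\beta\,(E-g_{12}-g_{34})+O(s)\ ,\qquad E=-\sum_{j<l}q_jq_l\,g_{jl}\ .
\label{Phi}
\end{equation}

\subsection{Deforming the contour}

The difficulty is that $e^\Phi$ can be as large as $e^{cs/b}$, while the integral is only a power of $b$. The cancellation comes from the oscillating factor in (\ref{T}). We make it visible by a deformation that depends on the configuration, as is done for oscillating or singular loop integrals (cf.\ \cite{soper}). The quantity $E$ is the energy of four charges on a circle, and we displace each point by its electrostatic potential:
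\begin{equation}
u_j=\sigma_j+\frac{ijb}4-i\kappa\,h(\sigma_j)\ ,\qquad h(\sigma)=\sum_lq_l\,g(\sigma-\sigma_l)\ .
\end{equation}
Since $|h'|\le4$, all differences $u_l-u_j$ with $j<l$ stay in ${\cal D}$ as $\kappa$ is turned on. The map is Lipschitz, with bounded Jacobian. By Stokes' theorem, each holomorphic term of (\ref{T}) may be integrated on either contour.

We need three properties of $E$:
\begin{equation}
\begin{gathered}
\sum_jq_jh(\sigma_j)=-2E\ ,\qquad |h(\sigma)-h(\sigma')|\le16E\ ,\\
4E\ge\min(d_{12}+d_{34},\ d_{14}+d_{23})\ .
\end{gathered}
\label{Eprop}
\end{equation}
The first is the definition of $E$. For the others, let $F$ be an integer-valued step function on the circle that jumps by $q_j$ at $\sigma_j$, and let $\bar F$ be its mean. Since $g''=2\delta(\sigma)-1/\pi$, we have $h'=2(F-\bar F)$ and $E=\int(F-\bar F)^2d\sigma$.

Shift $F$ by an integer so that $|\bar F|\le\frac12$, and put $W=\int|F|\,d\sigma$. Because $F$ is an integer, $|F-\bar F|\ge|F|/2$ and $F^2\ge|F|$. Therefore $4E\ge W$. Also $\int|h'|\,d\sigma\le4W$, which gives the second property. Finally, the sets $\{F\ge i\}$ and $\{F\le-i\}$, $i\ge1$, consist of arcs of total length $W$ that pair the positive charges with the negative ones. This gives the third.

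On the deformed contour, (\ref{Eprop}) gives $|e^{in\sum q_ju_j}|\lesssim e^{-2\kappa nE}$. By (\ref{Gasym}) and (\ref{Eprop}), formula (\ref{Phi}) holds there with an extra error $O(sE/b)$. Now $sE/b=(s/x)\,nE$, and $s/x$ is small. Therefore
\begin{equation}
\big|e^{in\sum q_ju_j}\,e^\Phi\big|\lesssim e^{-\kappa nE}f\ ,\qquad f=e^{-csd_{12}/b}.
\label{damp}
\end{equation}
The exponential growth has disappeared.

We also need to know that the two pairs decouple when they are far apart. Put
\[
\ell=b+d_{12}+d_{34}\ ,\qquad\chi=\ell+e^{-cd_{13}/\ell}.
\]
Then
\begin{equation}
|T_j|\lesssim\frac{\sqrt s}b\min(1,\chi)\ ,\qquad|\Phi|\lesssim\frac sb\,\ell\chi\ ,\qquad\int d\sigma_{13}\,\chi\lesssim\ell\ .
\label{chi}
\end{equation}
To see this, join $u_1$ to $u_2$ by a path $\sigma+it-i\kappa h(\sigma)$, with $\sigma$ running along the shorter arc and $t$ from $b/4$ to $b/2$. Join $u_3$ to $u_4$ in the same way. Both paths have length $O(\ell)$, and the difference of a point on the second and a point on the first lies in ${\cal D}$.

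For $u$ on the first path let $H(u)=G'(u_4-u)-G'(u_3-u)$. Always $|H|\lesssim1/b$. If $d_{13}\ge2\ell$, we write $H$ as an integral of $P$ along the second path, and (\ref{decay}) gives
\[
|H|\lesssim\ell\,\big(b^{-1}+b^{-2}e^{-cd_{13}/b}\big)\lesssim\chi/b\ .
\]
If $d_{13}<2\ell$, then $\chi\gtrsim1$. Thus $|H|\lesssim\min(1,\chi)/b$ in all cases. The factors $T_1,T_2$ are values of $H$ times $O(\sqrt s)$, and $\Phi=\pm s\int H\,du$. The factors $T_3,T_4$ are treated symmetrically. This proves (\ref{chi}).

\subsection{Estimating the contractions}

We multiply every term by $b^4$, and call it negligible if its integral is $O(b^2/n)$. Define
\[
\eta_{jl}=e^{-cd_{jl}/b}+b\ ,\qquad\zeta_{jl}=e^{-cnd_{jl}}.
\]
By (\ref{decay}) and (\ref{chi}), a term is bounded by a product of the following: $\eta_{jl}$ for each $P_{jl}$; $\sqrt s$ for each $T_j$; and, for each fermion loop, $s^{r/2}$ times the $\eta$'s along the loop. We call a contraction $P$, or a two-vertex fermion loop, a \emph{bond}.

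Split the integration into two regions. In the \emph{direct} region $d_{12}+d_{34}\le d_{14}+d_{23}$; there (\ref{Eprop}) and (\ref{damp}) provide a weight $\zeta_{12}\zeta_{34}$. In the complementary \emph{exchange} region they provide $\zeta_{14}\zeta_{23}f$. Let ${\cal M}$ be the corresponding pairing, $\{12,34\}$ or $\{14,23\}$. The integrals over one variable are
\begin{equation}
\int\eta\lesssim b\ ,\qquad\int\zeta\lesssim\frac1n\ ,\qquad s\!\int\zeta\lesssim b\ ,\qquad s\!\int f\lesssim b\ .
\end{equation}
All these functions are bounded. So if three of them form a tree on the four points, the integral is bounded by the product of their three integrals. There are five cases.

\smallskip
\noindent(a) \emph{Two bonds that do not form ${\cal M}$.} Two $\eta$'s and one $\zeta$ form a tree, giving $b^2/n$.

\smallskip
\noindent(b) \emph{A fermion loop through three or four vertices.} Two consecutive $\eta$'s, and the $\zeta$ at the remaining point, again give $b^2/n$.

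\smallskip
\noindent(c) \emph{One bond, not in ${\cal M}$, and two $T$'s.} The bond and both $\zeta$'s form a tree, giving $sb/n^2\lesssim b^2/n$.

\smallskip
\noindent In the remaining terms, each pair of ${\cal M}$ carries either a bond or two $T$'s. It then contributes $\int\eta$ or $s\int\zeta$, and both are $O(b)$.

\smallskip
\noindent(d) \emph{Exchange region, any such term other than $P_{14}P_{23}$.} Some pair carries a factor $s$. Use this factor in $s\int f\lesssim b$. That pair still contributes $O(1/n)$, so the total is $b^2/n$.

\smallskip
\noindent(e) \emph{Direct region, any such term other than $P_{12}P_{34}$.} The fermion loops $(12)$ and $(34)$ vanish, so the term contains a $T$. We may then insert $\chi$, whose integral over $\sigma_{13}$ is $O(\ell)$. At the cost of decreasing $c$ in the $\zeta$'s, $\ell$ can be replaced by $1/n$. The total is $b^2/n$.

\smallskip
Only the terms $P_{12}P_{34}$ and $P_{14}P_{23}$ remain. From (\ref{series}), on the straight contour,
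\begin{equation}
\int\frac{du}{2\pi}e^{inu}P=m(\beta)\equiv\frac n{e^{\beta n}-1}\ ,\qquad
\int\frac{du}{2\pi}e^{-inu}P=m(\beta)+n\ ,
\end{equation}
and the same holds for $P_0$.

In the term $P_{12}P_{34}$ write $e^\Phi=1+(e^\Phi-1)$. The first piece gives $m(\beta)^2$. We put the second on the deformed contour. In the exchange region it is negligible as in (a). In the direct region we use $|e^\Phi-1|\le|\Phi|(1+|e^\Phi|)$ and (\ref{chi}). The contribution is at most of order
\[
\frac sb\int d\sigma_{12}\,d\sigma_{34}\ \ell^2\,\eta_{12}\eta_{34}\zeta_{12}\zeta_{34}
\lesssim s\Big(b^3+\frac b{n^3}\Big)\lesssim\frac{b^2}n\ .
\]

In the term $P_{14}P_{23}$ write $P=P_0-1/\beta$. The pieces containing $1/\beta$ are negligible on the deformed contour. In the direct region this is (a). In the exchange region one $\eta$ is replaced by $b$, which gives $b\int\zeta\int\eta\lesssim b^2/n$.

We put the piece with two $P_0$'s on the straight contour. With $d=d_{14}+d_{23}$, equation (\ref{Phi}) gives
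\[
\Phi=-\frac{2\pi s}\beta\,g_{12}+O\Big(s+\frac{sd}b\Big).
\]
Replacing $\Phi$ by the first term changes $e^\Phi$ by $O\big(sf\,(1+d/b)\,e^{Csd/b}\big)$. The two $P_0$'s supply $e^{-cd/b}$, and $s$ is small, so the error integrates to $O(b^3)$. After this replacement the integrals over $\sigma_{12}$, $\sigma_{14}$ and $\sigma_{23}$ factorize. The first of them gives $L(4\pi^2s/\beta)$.

Restoring the factor $b^{-4}$, we have shown that
\begin{equation}
{\cal T}(\beta)=m^2+|\bar\ep\cdot\ep'|^2\,m(m+n)\,L\Big(\frac{4\pi^2s}\beta\Big)+O\Big(\frac1{b^2n}\Big),\qquad m=m(\beta).
\label{Tfinal}
\end{equation}

\subsection{Projecting on level $N$}

We extract the coefficient of $w^N$ on the circle $|w|=e^{-b}$.

Consider first the part $|{\rm Im}\,\beta|\ge\delta b$. The series $\log(Z/16)$ is $16w/(1-w)$ plus a series with non-negative coefficients. Hence $|Z(w)|\le Z(|w|)\,e^{-c/b}$ there. On the straight contour, (\ref{series}) gives $|G|\lesssim1/b$ and power bounds on the other propagators, so $|{\cal T}|\le b^{-C}e^{Cs/b}$. Since $s$ is small, this part of the circle is exponentially suppressed.

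On the remaining arc, the modular transformation gives
\[
Z=(\beta/2\pi)^4\,e^{2\pi^2/\beta}\big(1+O(e^{-c/b})\big).
\]
The weight $Ze^{N\beta}/\Omega_N$ has a Gaussian saddle at $\beta=b$, of width $b^{3/2}$, and bounded total variation. The error term in (\ref{Tfinal}) therefore keeps its size. The explicit terms are analytic and $O(b^{-2})$ in the disc $|\beta-b|\le b/2$. By Laplace's method they may be evaluated at $\beta=b$, with an error $O(b^{-1})$. In the same way $m_N=m(b)(1+O(b))$.

Finally, $m(b)+n=e^xm(b)$ and $4\pi^2s/b=bn^2(1-\cos\theta)$. Dividing by $m_N^2$ proves (\ref{corr}).

\subsection{Integrating over angles}

If $x\le c_0/2$, equation (\ref{corr}) holds for all $R$, and (\ref{DC}) gives (\ref{asym}). We have $L(a)\lesssim\min(1,1/a)$, and $(1-\cos\theta)^{-1}$ is integrable on $S^8$. Since $1/n=x/(bn^2)$, the bound (\ref{upper}) follows in this range.

If $x>c_0/2$, we know ${\cal C}(R)$ only for $\theta\le\theta_0$, where $\theta_0$ is a fixed small angle. This is enough. Let $Q'$ be the average of $I(R)^{\otimes\nu}$ over those $R$ that move $\vec k$ by at most $\theta_0/2$. Then $Q_n$ is the average of $Q'$ over all rotations. Averaging preserves the trace and cannot increase the Hilbert--Schmidt norm. So $\Delta_n$ is at most the relative variance of $Q'$. That variance is an average of ${\cal C}(R^{-1}R')^\nu-1$, in which only angles $\theta\le\theta_0$ occur. By (\ref{corr}) it is $O(1/bn^2)$.

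It remains to compute the constants. The tensors $\ep$ and $\ep\otimes\ep$ lie in irreducible representations of $SO(9)$ of dimensions 9 and 44. Schur orthogonality gives
\[
\int dR\,|\bar\ep\cdot R\ep|^2=\frac19\ ,\qquad\int dR\,|\bar\ep\cdot R\ep|^4=\frac1{44}\ ,
\]
and hence ${\cal V}_\nu(0)$.

At fixed $t=\cos\theta$, the mean of $|\bar\ep\cdot R\ep|^2$ is $1/64$ times the trace of the product of the two transverse projectors, namely $(7+t^2)/64$. Also $aL(a)\to2$ as $a\to\infty$. By dominated convergence,
\[
z\,{\cal V}_\nu(z)\to\frac{2\nu}{64}\ 
\frac{\int_{-1}^1dt\,(1-t^2)^3\,(7+t^2)/(1-t)}{\int_{-1}^1dt\,(1-t^2)^3}
=\frac{2\nu}{64}\cdot\frac{25}3=\frac{25\nu}{96}\ .
\]
This completes the proof of Theorem 1.

\section{Summing over soft modes}

We now turn to the test proposed in \cite{russo}. We consider the diagrams in which the observed quantum is emitted last (figure 2 there), with the intermediate strings on shell.

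The string first goes through $r$ steps. In step $j$ it absorbs or emits a quantum in a line $n_j\le x_1/b$, which may be as soft as we like. The corresponding operator is $B_j(R)=U(R)B_jU(R)^{-1}$, where $B_j$ is $A^{\otimes\nu}$ for emission and its adjoint for absorption. The recoiling string is brought to rest by a boost along the direction of the quantum.

For an absorbed quantum, such as $\xi$, the rotation $R$ is fixed. For an emitted quantum, which is not observed, $R$ is integrated over. After each step we allow an arbitrary fixed unitary $W_j$ within the level, for example evolution with a matrix of mass shifts. Thus
\begin{equation}
\Lambda_j(\rho)=W_j\int B_j(R)\,\rho\,B_j(R)^\dagger\ W_j^\dagger\ ,\qquad\Lambda=\Lambda_r\circ\cdots\circ\Lambda_1\ ,
\end{equation}
where the integral is absent for absorption.

Let $\{\Psi_a\}$ be any orthonormal basis of initial states. The relative probability that $\Psi_a$ goes through these steps, and the resulting state, are
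\begin{equation}
p_a=\frac{\Tr\Lambda(|\Psi_a\rangle\langle\Psi_a|)}{\Tr\Lambda(1)}\ ,\qquad
\rho_a=\frac{\Lambda(|\Psi_a\rangle\langle\Psi_a|)}{\Tr\Lambda(|\Psi_a\rangle\langle\Psi_a|)}\ .
\end{equation}

\subsection{Is the spectrum thermal?}

\noindent{\bf Theorem 2.} {\it For fixed $r$ and $1\le n\le x_1/b$,
\begin{equation}
\sum_ap_a\Big|\frac{\Gamma_n(\rho_a)}{\bar\Gamma_n}-1\Big|\le C_r\,\frac{N^{1/4}}n\ ,
\label{thm2}
\end{equation}
where $\bar\Gamma_n$ is the average rate at the final level. The constant depends only on $r$ and $x_1$.}
\medskip

To prove this, put $Y_j=b^{\nu j}\Lambda_j\circ\cdots\circ\Lambda_1(1)$. All levels that occur are $N+O(1/b)$, so their dimensions agree up to constant factors. We have $\sum_ap_a\rho_a=Y_r/\Tr Y_r$. By the Cauchy--Schwarz inequality, the left side of (\ref{thm2}) is at most
\[
\frac{\tau\big(Y_r\,|Q_n/\tau(Q_n)-1|\big)}{\tau(Y_r)}\le\frac{\sqrt{\tau(Y_r^2)\,\Delta_n}}{\tau(Y_r)}\ .
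\]
By Theorem 1, it suffices to show that $\tau(Y_j^2)\lesssim1$ and $\tau(Y_j)\gtrsim1$.

By (\ref{occ}), every moment of $b^\nu B_j^\dagger B_j$ is bounded. The operator $Y_j$ is an average of operators $b^{\nu j}BB^\dagger$, where $B$ is a product of $j$ vertices and of unitaries. H\"older's inequality for Schatten norms then gives $\tau(Y_j^2)\lesssim1$.

For the lower bound, note that $\Tr Y_j=\Tr(Y_{j-1}O_j)$, where $O_j=b^\nu\int B_j(R)^\dagger B_j(R)$. We claim that for every $a>0$ there is a $\mu>0$ with the following property at large $N$: $O_j$ is an average of operators, each at least $\mu\Pi$ for some projector $\Pi$ with $\tau(1-\Pi)\le a$.

Indeed, by (\ref{occ}) the fraction of states with $bAA^\dagger<t$ is at most $t+o(1)$. The fraction with $bA^\dagger A<t$ is at most $t+bn_j+o(1)$. Taking $t=a/8$ proves the claim for absorption, and for emission with $bn_j\le a/8$. For emission with $bn_j>a/8$, the operator $O_j=b^\nu Q_{n_j}$ has mean bounded below, and its relative variance tends to zero by Theorem 1. Chebyshev's inequality proves the claim in this case.

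The claim and the Cauchy--Schwarz inequality give
\[
\tau(Y_{j-1}O_j)\ge\mu\Big(\tau(Y_{j-1})-\sqrt{a\,\tau(Y_{j-1}^2)}\Big).
\]
Starting from $Y_0=1$ and choosing $a$ small at each step, we obtain $\tau(Y_j)\gtrsim1$. This proves Theorem 2.

\subsection{Is the state an average over microstates?}

The answer is no, for every initial state.

\medskip
\noindent{\bf Theorem 3.} {\it If $r=o(\sqrt N/\log N)$, then $\rho_a$ has rank at most $(CN)^{36r}$. Its trace distance from the uniform mixture of the states at its level tends to the maximal value 1.}
\medskip

The levels that occur are $N(1+o(1))$. In ${\cal F}_N$ the angular momentum $J^{12}$ is at most $N+1$. So the operators $B_j(R)$ span a representation of $Spin(9)$ whose highest weights have entries $O(N)$. There are $O(N^4)$ such highest weights. By Weyl's formula, each of these irreducible representations has dimension $O(N^{16})$.

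The span is generated by the single vector $B_j$. Hence an irreducible representation occurs in it at most as many times as its dimension, and the span has dimension at most $(CN)^{4+2\cdot16}$. The range of $\rho_a$ is spanned by the vectors $W_rB_r(R_r)\cdots W_1B_1(R_1)\Psi_a$, which gives the bound on the rank.

The level has at least $e^{c\sqrt N}$ states. The projector on the range of $\rho_a$ thus has probability 1 in $\rho_a$ and probability $o(1)$ in the uniform mixture. This proves Theorem 3.

\section{Conclusions}

Our results, and their limits, are the following.

\smallskip
\noindent$\bullet$ The average over initial states in (\ref{AR}) is unnecessary. In any basis at large level, almost every pure state has a thermal spectrum, without any smoothing over neighbouring lines. The averaging is done by the integral over the direction of the observed quantum. It works when $n\gg N^{1/4}$, that is, when the wavelength is shorter than the size $N^{1/4}\sqrt{\alpha'}$ of the random walk.

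\smallskip
\noindent$\bullet$ In Russo's test the spectrum is thermal, as he conjectured, for any fixed number of soft quanta and almost all initial states. The proposed mechanism is not what produces it. The soft sum leaves the string almost orthogonal to the microcanonical state, and the spectrum is already thermal with no soft emission.

\smallskip
\noindent$\bullet$ ``Almost every'' cannot be replaced by ``every'': the rotating ring of \cite{CIR} is an exception. We have not determined whether a long cascade thermalizes such states.

\smallskip
\noindent$\bullet$ The calculation is at leading order in the string coupling, with on-shell intermediate strings. It does not include self-gravity, and so it does not decide the conjecture of \cite{russo} for black holes themselves.

\end{document}
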